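\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert^2}

\begin{document}

\title{A short proof of the bound on alternating surgery slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McCoy proved that $p/q$-surgery on a nontrivial knot $K$ can be the double branched cover of an alternating link only when $|p/q|\leq 4g(K)+3$. We give a short proof, valid for all rational slopes. Passing to a cable of $K$ makes the slope an integer, so only Greene's integral changemaker theorem is needed. The bound then comes from the fact that a cycle in a graph cannot run along two parallel edges in the same direction. We also recover McCoy's result that these slopes lie in an interval of width two.
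\end{abstract}

\maketitle

\section{Introduction}
Call $p/q\in\mathbb{Q}$ an \emph{alternating slope} for a knot $K\subset S^3$ when $S^3_{p/q}(K)$ is the double branched cover $\Sigma(L)$ of some alternating knot or link $L$. The purpose of this paper is to give a short proof of the main theorem of \cite{McBounds}.

\begin{thm}[McCoy]\label{thm:main}
Every alternating slope $p/q$ of a nontrivial knot $K$ satisfies $|p/q|\leq 4g(K)+3$.
\end{thm}

Lens space surgeries on the torus knots $T_{2,2g+1}$ show that the bound is optimal \cite{Moser}. The case of lens spaces is due to Rasmussen \cite{Ras}, and Baker, Kegel and McCoy have improved the bound for all other knots \cite{BKM}. For integer slopes, Naseri Sadr \cite{NS} has given a short proof using positive-definite fillings. His argument does not cover non-integer slopes.

With one further lemma, our method also yields the second theorem of \cite{McBounds}. The remaining results of that paper are not reproved here.

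\begin{thm}[McCoy]\label{thm:width}
For each nontrivial knot $K$ there is an integer $N$ such that $[N-1,N+1]$ contains all the alternating slopes of $K$.
\end{thm}

McCoy's proof starts from Gibbons' changemaker theorem for rational slopes \cite{Gibbons}. It reduces to integer slopes using the structure theory developed in \cite{McUnknot} and \cite{McNonint}, and then modifies an obtuse superbase until a contradiction appears. We use none of these three steps. In their place are two elementary lemmas.
\begin{itemize}
\item If $p/q$ is an alternating slope for $K$, then the integer $pq$ is an alternating slope for a cable of $K$. The changemaker lattice of this surgery splits as a direct sum, and Lemma~\ref{lem:split} uses the splitting to recover $p/q$ and $g(K)$.
\item That lattice is also the lattice of flows on a graph. Equal entries of the changemaker vector give parallel edges, and Lemma~\ref{lem:parallel} bounds their number by looking at three cycles.
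\end{itemize}
The Floer-theoretic input to Theorem~\ref{thm:main} is Greene's theorem for integer surgeries \cite{GrCabling} and the sharp fillings of Ozsv\'ath and Szab\'o \cite{OSbranched}.

Several ideas are borrowed. The plan of bounding the number of unit coefficients by the least stable coefficient is McCoy's, as are the closing inequality and the formula for $N$ \cite[Section~4]{McBounds}. Lemma~\ref{lem:irred} and the standard basis are Greene's \cite[Section~3]{GrLens}, and he also studied decomposable changemaker lattices \cite[Lemma~5.1]{GrLens}. Comparisons between a rational surgery and the reducible surgery on a cable appear, for other purposes, in \cite[Proposition~1.3]{GrCabling} and \cite{Wu}.

\section{Changemaker lattices and sharp 4-manifolds}
In this section we prove two lemmas on changemaker lattices and state Greene's theorem. Lattices are integral and positive definite, direct sums are orthogonal, and the zero lattice has determinant one. We write $f_1,\dots,f_n$ for the standard basis of $\Z^n$ and set $f_A=\sum_{i\in A}f_i$.

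\subsection{Changemaker lattices}
\begin{defn}
A vector $\sigma\in\Z^n$ is a \emph{changemaker} if $1=\sigma_1\leq\dots\leq\sigma_n$ and $\sigma_k\leq 1+\sigma_1+\dots+\sigma_{k-1}$ for all $k$.
\end{defn}

By induction on $k$, every integer from $0$ to $\sigma_1+\dots+\sigma_k$ equals $\sum_{i\in A}\sigma_i$ for some $A\subseteq\{1,\dots,k\}$ \cite{Brown}. Since $\sigma$ is primitive, the lattice $\sigma^\perp\subset\Z^n$ has determinant $\norm{\sigma}$.

A non-zero vector $v$ in a lattice is \emph{irreducible} if $x\cdot y<0$ whenever $v=x+y$ with $x,y$ non-zero lattice vectors. An irreducible vector in a direct sum lies in one of the summands.

\begin{lem}\label{lem:irred}
Let $\sigma$ be a changemaker. A vector $v\in\sigma^\perp$ is irreducible if it has one of the following forms:
\begin{enumerate}
\item[(i)] $v=f_A-f_k$ with $k\notin A$;
\item[(ii)] $v=2f_1+f_2+\dots+f_{k-1}-f_k$.
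\end{enumerate}
\end{lem}
\begin{proof}
Write $v=x+y$ with $x,y\in\sigma^\perp$ non-zero. As $x_k+y_k=-1$, we may assume $x_k\geq0$. Since $x\cdot\sigma=0$, we have $x_j<0$ for some $j\neq k$. Then $y_j=v_j-x_j>0$, so $x_jy_j<0$. Also $x_iy_i\leq0$ whenever $|v_i|\leq 1$. This settles (i).

In case (ii) we have $x_1y_1\leq1$. Hence $x\cdot y\geq0$ would force $x_1=y_1=1$, $x_j=-1$, $y_j=1$, and $x_iy_i=0$ for all other $i$. Then $v_j=0$, so $j>k$, and
\[0=x\cdot\sigma\leq\sigma_1+\dots+\sigma_{k-1}-\sigma_j<\sigma_k-\sigma_j\leq0,\]
a contradiction.
\end{proof}

\subsection{Decomposable changemaker lattices}
The next lemma says that a splitting of $\sigma^\perp$ makes the entries of $\sigma$ follow a recursion like the Euclidean algorithm.

\begin{lem}\label{lem:split}
Let $\sigma\in\Z^n$ be a changemaker with $\sigma^\perp=\Lambda\oplus M$, and let $q=\det M$. Then there are integers $1\leq m\leq n$ and $1\leq r\leq q$ such that $q$ divides $\sigma_k$ for all $k>m$, and
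\[\sigma_1^2+\dots+\sigma_m^2=qr,\qquad \sigma_1+\dots+\sigma_m\leq q+r-1.\]
\end{lem}
\begin{proof}
For each $k\geq2$ the changemaker condition provides a vector $v_k\in\sigma^\perp$ which is either of type (i) with $A\subseteq\{1,\dots,k-1\}$, or of type (ii). By Lemma~\ref{lem:irred} it lies in $\Lambda$ or in $M$. Let $\Lambda_k$ and $M_k$ be spanned by those of $v_2,\dots,v_k$ which lie in $\Lambda$ and in $M$ respectively, and let $p_k$ and $q_k$ be their determinants. Thus $p_1=q_1=1$.

Set $\sigma^{(k)}=\sigma_1f_1+\dots+\sigma_kf_k$. Each $v_i$ has last non-zero coordinate $-1$, in position $i$, so $v_2,\dots,v_k$ is a basis for the complement of $\sigma^{(k)}$ in $\Z^k$. This complement is therefore $\Lambda_k\oplus M_k$. In particular $M_n=M$ and
\begin{equation}\label{eq:det}
p_kq_k=\sigma_1^2+\dots+\sigma_k^2.
\end{equation}

Suppose that $v_k\in\Lambda$, so that $M_k=M_{k-1}$ is orthogonal to $f_k$. The vector
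\[u=f_k-\frac{\sigma_k}{p_kq_k}\,\sigma^{(k)}\]
is orthogonal to $\sigma^{(k)}$ and to $M_k$, and it pairs integrally with $\Lambda_k$. So $u$ lies in the dual lattice of $\Lambda_k$, and $p_ku\in\Lambda_k\subset\Z^k$. The first coordinate of $p_ku$ is $-\sigma_k/q_k$. Together with \eqref{eq:det}, this gives an integer $c\geq1$ with
\begin{equation}\label{eq:step}
\sigma_k=cq_k,\qquad q_k=q_{k-1},\qquad p_k=p_{k-1}+c^2q_k.
\end{equation}
If $v_k\in M$, the same holds with the letters $p$ and $q$ exchanged. In both cases $p_k+q_k\geq p_{k-1}+q_{k-1}+\sigma_k$, so by induction
\begin{equation}\label{eq:sum}
\sigma_1+\dots+\sigma_k\leq p_k+q_k-1.
\end{equation}

Let $m$ be the largest index with $v_m\in M$, or $m=1$ if there is none, and put $r=p_m$. We have $q_k=q$ for $k\geq m$, so \eqref{eq:step} shows that $q$ divides $\sigma_k$ for $k>m$. If $m=1$ then $r=q=1$, and otherwise $q=q_{m-1}+c^2r>r$. The two remaining claims are \eqref{eq:det} and \eqref{eq:sum} with $k=m$.
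\end{proof}

\subsection{Sharp 4-manifolds}
Let $X$ be a smooth negative-definite 4-manifold bounded by a rational homology sphere $Y$. It is \emph{sharp} if each spin$^c$ structure $\mathfrak t$ on $Y$ has an extension $\mathfrak s$ over $X$ with $c_1(\mathfrak s)^2+b_2(X)=4d(Y,\mathfrak t)$. The correction terms $d$ add under connected sum \cite{OSabs}, so a boundary connected sum of sharp manifolds is sharp. Likewise, a connected sum of $L$-spaces is an $L$-space.

\begin{thm}[Greene {\cite[Proposition~3.1, Theorem~3.3]{GrCabling}}]\label{thm:Greene}
Let $J\subset S^3$ be a knot and $P$ a positive integer. Suppose that $S^3_P(J)$ is an $L$-space bounding a sharp 4-manifold $X$ with $H_1(X)=0$ and with no class of square $-1$. Then $-Q_X\cong\sigma^\perp$ for a changemaker $\sigma$ satisfying
\[\norm{\sigma}=P,\qquad 2g(J)=P-\sum_i\sigma_i.\]
\end{thm}

Greene allows $\sigma$ to have zero entries and embeds $-Q_X$ in $\sigma^\perp$ with finite index. The index is one because both lattices have determinant $P$, and a zero entry would then give a class of square $-1$. Theorem~\ref{thm:Greene} puts no upper bound on $P$: once one positive surgery on a knot bounds a sharp manifold, all larger ones do \cite[Theorem~1.2]{McSharp}.

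\section{Flow lattices}
This section contains the obstruction that bounds the slope. Let $G$ be a finite graph, not necessarily connected, with its edges oriented arbitrarily. Its \emph{flow lattice} is $F(G)=H_1(G;\Z)\subseteq\Z^{E(G)}$, where the edges form an orthonormal basis. By a \emph{cycle} we mean the class of an oriented embedded circle in $G$.

Every irreducible vector of $F(G)$ is a cycle (cf.\ \cite{BHN}). Indeed, given a non-zero flow $z$, orient the edges so that $z\geq0$. Following edges on which $z$ is positive, we find a cycle $\gamma$ with $0\leq\gamma\leq z$. Then $\gamma\cdot(z-\gamma)\geq0$, so $z=\gamma$ if $z$ is irreducible.

\begin{lem}\label{lem:parallel}
Let $\sigma$ be a changemaker such that $\sigma^\perp$ is isomorphic to a flow lattice. Let $A$ be a non-empty set of indices and put $q=\sum_{i\in A}\sigma_i$. If $\sigma$ has an entry $aq$ for an integer $a\geq2$, then at most $a$ indices $i\notin A$ have $\sigma_i=q$.
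\end{lem}
\begin{proof}
Suppose otherwise. Choose distinct standard basis vectors $b_0,\dots,b_a$, with indices outside $A$, such that $b_i\cdot\sigma=q$. Choose another, $b$, with $b\cdot\sigma=aq$; its index is also outside $A$. Identify $\sigma^\perp$ with $F(G)$. By Lemma~\ref{lem:irred}(i), the vectors $b_0-b_1$, $b_1-b_2$ and
\[x=b_1+\dots+b_a-b,\qquad y=f_A-b_1,\qquad x+y=f_A+b_2+\dots+b_a-b\]
are irreducible, so all five are cycles.

The cycles $b_0-b_1$ and $b_1-b_2$ have length two and pairing $-1$, so they share exactly one edge. Hence there are three edges $e_0,e_1,e_2$, all oriented from one vertex to a second, with $b_i-b_j=e_i-e_j$ for $i,j\in\{0,1,2\}$. For $z\in F(G)$ put
\[[z]=(z\cdot e_0,\ z\cdot e_1,\ z\cdot e_2).\]
Then $[z]$ differs from $(z\cdot b_0,\,z\cdot b_1,\,z\cdot b_2)$ by an integer multiple of $(1,1,1)$. If $z$ is a cycle, then $[z]$ has entries in $\{0,\pm1\}$. Moreover it has at most one entry $1$ and at most one entry $-1$, because a cycle leaves each vertex at most once.

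Modulo $(1,1,1)$ we have $[x]\equiv(0,1,1)$ and $[y]\equiv(0,-1,0)$. It follows that $[x]=(-1,0,0)$ and $[y]=(0,-1,0)$. But then $[x+y]=(-1,-1,0)$, which is impossible for a cycle.
\end{proof}

\section{Alternating surgeries}
We now apply the two lemmas to a cable of $K$.

\subsection{Passing to a cable}
The black graph of a chessboard-coloured link diagram has a vertex for each black region and an edge for each crossing. It has no loops if the diagram is reduced. We colour alternating diagrams as in \cite{OSbranched}.

\begin{thm}[Ozsv\'ath--Szab\'o {\cite[Proposition~3.3, Theorem~3.4 and its proof]{OSbranched}}]\label{thm:OS}
Let $G$ be the black graph of a connected alternating diagram of a link $L$. Then $\Sigma(L)$ is an $L$-space, and it bounds a sharp 4-manifold $X$ with $H_1(X)=0$ and $-Q_X\cong F(G)$.
\end{thm}

In particular $\det F(G)=|H_1(\Sigma(L))|$.

Let $p,q$ be coprime positive integers. Let $J$ be the cable of $K$ that winds $q$ times longitudinally and $p$ times meridionally, so $J=K$ when $q=1$. Writing $U$ for the unknot, we have the classical formulas of Gordon \cite[Corollary~7.3]{Gordon} and Schubert \cite{Schubert}:
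\begin{align}
S^3_{pq}(J)&\cong S^3_{p/q}(K)\,\#\,S^3_{q/p}(U),\label{eq:Gordon}\\
2g(J)&=2q\,g(K)+(p-1)(q-1).\label{eq:Schubert}
\end{align}

\begin{prop}\label{prop:cable}
Let $p/q>0$, in lowest terms, be an alternating slope for a knot $K$ of genus $g$. Then there are an integer $1\leq r\leq q$ and a changemaker
\[\sigma=(\sigma_1,\dots,\sigma_m,\,q\tau_1,\dots,q\tau_s),\qquad\tau_i\in\Z,\]
such that $\sigma^\perp$ is isomorphic to a flow lattice and
\begin{equation}\label{eq:three}
\frac pq=\frac rq+\sum_i\tau_i^2,\qquad 2g=\sum_i\tau_i(\tau_i-1),\qquad\sigma_1+\dots+\sigma_m=q+r-1.
\end{equation}
\end{prop}
\begin{proof}
Both summands in \eqref{eq:Gordon} are double branched covers of alternating links, the second link being two-bridge or the unknot. These links are non-split, since the covers are rational homology spheres. Apply Theorem~\ref{thm:OS} to reduced diagrams, with black graphs $G_1$ and $G_2$, and take the boundary connected sum. We see that $S^3_{pq}(J)$ is an $L$-space bounding a sharp manifold $X$ with $H_1(X)=0$ and
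\[-Q_X\cong F(G_1)\oplus F(G_2)=F(G_1\sqcup G_2),\qquad\det F(G_2)=q.\]
The graphs have no loops, so there is no class of square $-1$. By Theorem~\ref{thm:Greene} and \eqref{eq:Schubert}, this lattice is $\sigma^\perp$ for a changemaker $\sigma$ with
\[\norm{\sigma}=pq,\qquad\sum_i\sigma_i=pq-2g(J)=p+q-1-2qg.\]

Lemma~\ref{lem:split} with $M=F(G_2)$ provides $m$, $r$ and the $\tau_i$. The formula for $\norm{\sigma}$ becomes $pq=qr+q^2\sum\tau_i^2$, which is the first equation of \eqref{eq:three}. Substituting it into the formula for $\sum\sigma_i$ gives
\[\sigma_1+\dots+\sigma_m=q+r-1+q\Bigl(\sum_i\tau_i(\tau_i-1)-2g\Bigr).\]
The term in brackets is even, whereas $0<\sigma_1+\dots+\sigma_m\leq q+r-1<2q$ by Lemma~\ref{lem:split}. So that term vanishes, which gives the other two equations.
\end{proof}

\subsection{The main result}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
There is nothing to prove for the slope $0$. The mirror of an alternating link is alternating, so after mirroring $K$ we may assume $p/q>0$. Take $\sigma$ from Proposition~\ref{prop:cable}. Since $g\geq1$, some $\tau_i$ is at least $2$. Let $a$ be the least such value, and let $\ell$ be the number of $\tau_i$ equal to $1$.

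As $\sigma_1+\dots+\sigma_m\geq q$, there is $A\subseteq\{1,\dots,m\}$ with $\sum_{i\in A}\sigma_i=q$. Lemma~\ref{lem:parallel} therefore gives
\begin{equation}\label{eq:ones}
\ell\leq a.
\end{equation}
Now \eqref{eq:three} yields
\begin{align*}
\frac pq-4g&=\frac rq+\ell-\sum_{\tau_i\geq2}\tau_i(\tau_i-2)\\
&\leq 1+a-a(a-2)=3-(a-1)(a-2)\leq3.\qedhere
\end{align*}
\end{proof}

\subsection{The range of slopes}
This subsection is needed only for Theorem~\ref{thm:width}. We keep the notation above and write $g_J=g(J)$. Following \cite{McBounds}, call the $\tau_i\geq2$ the \emph{stable coefficients}. We show that they do not depend on the slope by computing a Legendre transform. This device is familiar from the study of the $\Upsilon$ invariant \cite{BH,FK}.

Both $K$ and $J$ have positive $L$-space surgeries, so their symmetrised Alexander polynomials $\sum_j a_jx^j$ have degree equal to the genus (see \cite[Section~2]{GrCabling}). For $i\geq0$, let $t_i=\sum_{j\geq1}ja_{i+j}$ be the torsion coefficients. The vector $\sigma$ of Theorem~\ref{thm:Greene} also satisfies
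\[8t_i(J)=\min\{\norm{c}-n : c\in(1+2\Z)^n,\ c\cdot\sigma+P\equiv2i\bmod 2P\}\]
for $0\leq i\leq P/2$ \cite[Lemma~2.5]{GrCabling}. Here $P=pq$. Write $c_j=-2\alpha_j-1$ and $T(\alpha)=\frac12\sum_j\alpha_j(\alpha_j+1)$. For $0\leq h\leq g_J$ the formula becomes
\begin{equation}\label{eq:torsion}
t_{g_J-h}(J)=\min\{T(\alpha):\alpha\in\Z^n,\ \alpha\cdot\sigma\equiv h\bmod P\}.
\end{equation}

For $z>0$ put $\phi(z)=\sum_{j\geq1}\max(z-j,0)$. This is the maximum of $kz-k(k+1)/2$ over $k\in\Z$, and it is attained at $k=\lfloor z\rfloor$.

\begin{lem}\label{lem:stable}
For $0<\lambda<1/2$ we have
\[\sum_i\phi(\lambda\tau_i)=\max_{0\leq j\leq g}\bigl(\lambda j-t_{g-j}(K)\bigr).\]
Consequently, the stable coefficients depend only on $K$.
\end{lem}
\begin{proof}
Normalise Alexander polynomials to be polynomials with constant term $1$. For $0\leq h\leq g$, the coefficient of $x^h$ in $x\Delta_K(x)/(1-x)^2$ is $t_{g-h}(K)$, and similarly for $J$. The cabling formula $\Delta_J(x)=\Delta_K(x^q)\Delta_{T_{p,q}}(x)$ gives
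\[\frac{x\Delta_J(x)}{(1-x)^2}\equiv\frac{\Delta_K(x^q)}{(1-x^q)^2}\,(x+\dots+x^q)\pmod{x^{p+1}}.\]
Since $qg\leq\min(p,g_J)$, we get $t_{g_J-h}(J)=t_{g-\lceil h/q\rceil}(K)$ for $0\leq h\leq qg$. So the right-hand side in the lemma equals
\[R=\max_{0\leq h\leq qg}\bigl(\lambda h/q-t_{g_J-h}(J)\bigr).\]

Let $S$ be the maximum of $\lambda\,\alpha\cdot\sigma/q-T(\alpha)$ over $\alpha\in\Z^n$. It is attained at $\alpha_j=\lfloor\lambda\sigma_j/q\rfloor$. As $\sigma_j<2q$ for $j\leq m$, these coordinates vanish and $S=\sum_i\phi(\lambda\tau_i)$. As $\lfloor\lambda\tau_i\rfloor\leq(\tau_i-1)/2$, this maximiser has $0\leq\alpha\cdot\sigma\leq qg$. Hence $R\geq S$ by \eqref{eq:torsion}.

Conversely, let $0\leq h\leq qg$ and take $\alpha$ attaining the minimum in \eqref{eq:torsion}. If $\alpha\cdot\sigma<h$, then $\alpha\cdot\sigma\leq h-P$. Replacing each $\alpha_j$ by $-1-\alpha_j$ then preserves $T(\alpha)$ and makes $\alpha\cdot\sigma\geq2g_J-h\geq h$. So in either case some $\alpha$ has $T(\alpha)=t_{g_J-h}(J)$ and $\alpha\cdot\sigma\geq h$. Hence $R\leq S$, and the formula follows.

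The function $\phi(\lambda\tau)$ is positive precisely for $\lambda>1/\tau$. So if $\sum_i\phi(\lambda\tau_i)$ is not identically zero on $(0,1/2)$, the point where it becomes positive determines the largest $\tau_i$. Subtracting that term and repeating, we find all $\tau_i\geq3$. The number of $\tau_i$ equal to $2$ is then fixed by $2g=\sum\tau_i(\tau_i-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
The slope $0$ is not alternating. Indeed, the branch set would be split by Theorem~\ref{thm:OS}, whereas $S^3_0(K)$ is irreducible \cite{Gabai}. A nontrivial knot does not have $L$-space surgeries of both signs \cite{OSlens}, so after mirroring we may assume that all alternating slopes are positive.

Given such a slope, set $N=a+\sum_{\tau_i\geq2}\tau_i^2$. By Lemma~\ref{lem:stable} this depends only on $K$, and by \eqref{eq:three}
\[p/q=N-a+\ell+r/q.\]
This is at most $N+1$ by \eqref{eq:ones}. The changemaker condition at the entry $q\tau_{\ell+1}=aq$ reads $aq\leq1+(q+r-1)+\ell q$. Thus $\ell+r/q\geq a-1$, and so $p/q\geq N-1$.
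\end{proof}

\section{An example and a question}
\begin{exam}
For the right-handed trefoil, \eqref{eq:three} forces the stable coefficients to be $(2)$. The slope $13/2$ gives a lens space \cite{Moser}, and the changemaker of the cable is $(1,1,2,2,4)$. If $15/2$ were an alternating slope, the changemaker would be $(1,1,2,2,2,4)$. Lemma~\ref{lem:parallel} rules this out, with $A=\{1,2\}$ and $q=a=2$.
\end{exam}

For integer slopes, Naseri Sadr's argument shows that a flow lattice is not essential. The following is closely related to a question in \cite{NS}.

\begin{ques}
Let $K$ be nontrivial and $p/q>0$. If $S^3_{p/q}(K)$ is an $L$-space and $-S^3_{p/q}(K)$ bounds a sharp 4-manifold with $H_1=0$, must $p/q\leq4g(K)+3$?
\end{ques}

\end{document}
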